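\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\GL}{G^\mathcal{L}}
\newcommand{\GR}{G^\mathcal{R}}
\newcommand{\LS}{\mathit{Ls}}
\newcommand{\RS}{\mathit{Rs}}
\newcommand{\LSu}{\underline{\mathit{Ls}}}
\newcommand{\GS}{\mathbb{GS}}
\newcommand{\Np}{\mathbb{N}\mathrm{p}}
\newcommand{\Num}[1]{\widehat{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
{\bf WHEN A TARGET SCORE\\ MAKES THE LAST MOVE WIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Larsson, Nowakowski and Santos proved that Normal-play games are order-embedded
in the guaranteed Scoring games, and determined when a guaranteed game is at
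least a given number. We give short proofs of both theorems from the
definitions. For the first, fixing a target score turns a guaranteed game into
a Normal-play game. For the second, one distinguishing game suffices.
\end{abstract}

\section{Introduction}

\textit{The Coach's problem:}
You are about to play a Scoring game, and must first choose one of two side
boards to be played along with it. The side boards supply moves, but no points.
Your coach has spent a lifetime on games in which the last move wins, and has
never kept a score. Is the coach's advice worth anything?

It is, provided that the Scoring game is \textit{guaranteed}: a player who is
stuck in a position receives the worst score, for that player, that the
position still contains. This is the embedding theorem of Larsson, Nowakowski
and Santos \cite{LNS}. Their second theorem, which extends Ettinger's
\cite{Ettinger}, compares a guaranteed game with a number.

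There is a simple reason why the coach is right. Name the score that you are
aiming for. As long as the position contains both a score that meets your
target and one that misses it, whoever gets stuck loses. So, until the result
is settled, you are playing a Normal-play game.

Section~\ref{sec:terms} fixes the notation. In Section~\ref{sec:main}, the
observation above becomes Lemma~\ref{lem:target}, and the embedding theorem
(Theorem~\ref{thm:emb}) then follows from the definitions of the two orders.
The comparison theorem is Theorem~\ref{thm:comp}. Section~\ref{sec:survey}
reviews the earlier proofs and records what we take from them. Two elementary
facts about Normal-play integers are proved in Section~\ref{sec:normal}. No
outside result is used.

\section{Games terminology}\label{sec:terms}

The definitions are those of \cite{LNS}. A game is a finite game tree, played
alternately by Left (she) and Right (he). Typical Left and Right options of $G$
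are written $G^{\rm L}$ and $G^{\rm R}$. The \textit{followers} of $G$ are $G$
itself and the followers of its options, and the \textit{birthday} $b(G)$ is
the height of its tree. A move in the \textit{disjunctive sum} $G+H$ is a move
in exactly one of $G$ and $H$.

We write $\Np$ for the set of \textit{Normal-play} games $\{\GL\mid\GR\}$,
which are lost by the player who is to move and cannot. In $\Np$, $G\ge H$
means that, for every $Y\in\Np$ and either starting player, Left wins $G+Y$
whenever she wins $H+Y$. The Normal-play integer $n\ge0$ consists of $n$
successive moves for Left and none for Right, and $-n$ is its mirror image.

\subsection{Scoring games terminology}

In a \textit{Scoring game} $G=\langle\,\GL\mid\GR\,\rangle$, each side is
either a non-empty finite set of Scoring games or an \textit{atom}
$\emptyset^s$, $s\in\mathbb R$. An atom says that this player has no move, and
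that the game ends with score $s$ if it is this player's turn. When a player
has no move in a sum, that player's atoms in the components are added. The
\textit{number} $s$ is the game $\langle\,\emptyset^s\mid\emptyset^s\,\rangle$.
By the \textit{scores in} $G$ we mean the finitely many $s$ for which
$\emptyset^s$ is a side of some follower of $G$.

\begin{definition}
The \textit{Left-score} $\LS(G)$ is $s$ if $\GL=\emptyset^s$, and
$\max\RS(G^{\rm L})$ otherwise. The \textit{Right-score} $\RS(G)$ is $s$ if
$\GR=\emptyset^s$, and $\min\LS(G^{\rm R})$ otherwise.
\end{definition}

\begin{definition}
A Scoring game is \textit{guaranteed} if each of its followers $F$ satisfies:
\begin{itemize}
\item if $F^{\mathcal L}=\emptyset^s$, then $s$ is the least score in $F$;
\item if $F^{\mathcal R}=\emptyset^s$, then $s$ is the greatest score in $F$.
\end{itemize}
The guaranteed games form the universe $\GS$.
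\end{definition}

\begin{definition}
For $G,H\in\GS$, we write $G\ge H$ if
\[
\LS(G+X)\ge\LS(H+X)\quad\text{and}\quad\RS(G+X)\ge\RS(H+X)
\]
for every $X\in\GS$. The two games are \textit{equal} if $G\ge H$ and $H\ge G$.
\end{definition}

\section{The guaranteed universe is natural}\label{sec:main}

\begin{definition}
For $G\in\Np$, let $\Num G\in\GS$ be the result of writing $\emptyset^0$ for
every empty set of options in the followers of $G$. The games $\Num n$ and
$-\Num n=\Num{-n}$ are the \textit{waiting-moves}.
\end{definition}

To play a Scoring game $K$ \textit{for the target} $t\in\mathbb R$ is to
declare Left the winner if the final score is at least $t$, and Right the
winner otherwise. Thus Left wins moving first exactly when $\LS(K)\ge t$, and
moving second exactly when $\RS(K)\ge t$.

\begin{definition}
Fix a target $t$ and a positive integer $n$. For $X\in\GS$, define $[X]\in\Np$
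by
\[
[X]=\begin{cases}
n&\text{if every score in $X$ is at least $t$,}\\
-n&\text{if every score in $X$ is less than $t$,}\\
\{\,[X^{\rm L}]\mid[X^{\rm R}]\,\}&\text{otherwise.}
\end{cases}
\]
In the last line, $X^{\rm L}$ and $X^{\rm R}$ range over the options of $X$, so
an atom becomes an empty set.
\end{definition}

\begin{lemma}\label{lem:target}
Let $X\in\GS$, and let $G\in\Np$ with $b(G)<n$. For either starting player,
$\Num G+X$, played for the target $t$, has the same winner as the Normal-play
game $G+[X]$.
\end{lemma}

\begin{proof}
If every score in $X$ is at least $t$, then Left wins both games: the first
because $\Num G$ contributes no points, and the second because her $n$ free
moves outlast Right's moves in $G$ (Lemma~\ref{lem:integers}(1)). Likewise, if
every score in $X$ is less than $t$, then Right wins both.

Otherwise the options of the two sums correspond, and if the starting player
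has one, we are done by induction on $b(G)+b(X)$. A starting player with no
option loses $G+[X]$, and loses $\Num G+X$ too. Indeed, since $X$ is
guaranteed, Left would receive the least score in $X$, which is less than $t$,
and Right the greatest, which is at least $t$.
\end{proof}

\begin{theorem}[\cite{LNS}]\label{thm:emb}
For all $G,H\in\Np$, we have $G\ge H$ in $\Np$ if and only if
$\Num G\ge\Num H$ in $\GS$. In the language of \cite{LNS}, $\GS$ is
\emph{natural}.
\end{theorem}

\begin{proof}
($\Rightarrow$) Given $X\in\GS$, take $n>\max\{b(G),b(H)\}$ and the target
$t=\LS(\Num H+X)$. By Lemma~\ref{lem:target}, Left wins $H+[X]$ moving first.
Since $G\ge H$, she also wins $G+[X]$ moving first, and the lemma gives
$\LS(\Num G+X)\ge t$. For the Right-scores, take $t=\RS(\Num H+X)$ and let
Right start.

($\Leftarrow$) Given $Y\in\Np$, form $X$ by writing $\emptyset^{-1}$ for every
empty set of Left options, and $\emptyset^{1}$ for every empty set of Right
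options, in the followers of $Y$. Then $X\in\GS$. A play of $\Num G+X$ is a
play of $G+Y$, scored $1$ if Left wins it and $-1$ if she loses it, and the
same holds for $H$. So $\Num G\ge\Num H$ implies that Left wins $G+Y$ whenever
she wins $H+Y$.
\end{proof}

\begin{example}
Let $X=\langle\,-4\mid\langle\,-3\mid5\,\rangle\,\rangle$, a game from
\cite{LNS}. How many waiting-moves does Left, moving first, need in order to
score $5$? For $t=5$ and large $n$, the game $[X]=\{-n\mid\{-n\mid n\}\}$ has
Normal-play value $-1$. So $\LS(\Num k+X)=5$ exactly when Left wins $k-1$
moving first, that is, when $k\ge2$.
\end{example}

The comparison of a game with a number is stated in terms of waiting-moves.

\begin{definition}
The \textit{pass-allowed Left-score} of $G$ is
$\LSu(G)=\min_{n\ge0}\LS(G-\Num n)$. For $\ell\in\mathbb R$, the game $G$ is
\textit{left-$\ell$-protected} if $\LSu(G)\ge\ell$ and every $G^{\rm R}$ has a
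left-$\ell$-protected option $G^{\rm RL}$. Symmetrically, $G$ is
\textit{right-$r$-protected} if $\max_{n\ge0}\RS(G+\Num n)\le r$ and every
$G^{\rm L}$ has a right-$r$-protected option $G^{\rm LR}$.
\end{definition}

For $G\in\GS$, each $\LS(G-\Num n)$ is one of the finitely many scores in $G$.
Since $-n\ge-(n+1)$ in $\Np$ (Lemma~\ref{lem:integers}(2)),
Theorem~\ref{thm:emb} shows that this sequence is non-increasing. Hence it
equals $\LSu(G)$ for all large $n$.

\begin{theorem}[\cite{LNS}]\label{thm:comp}
A game $G\in\GS$ satisfies $G\ge\ell$ if and only if it is
left-$\ell$-protected.
\end{theorem}

\begin{proof}
($\Rightarrow$) Choose $n$ so that $\LS(F-\Num n)=\LSu(F)$ for every follower
$F$ of $G$, and $c\ge0$ so that $s-c<\ell$ for every score $s$ in $G$. Put
\[
T=\langle\,\emptyset^{-c}\mid-\Num n\,\rangle\in\GS .
\]
Then $\RS(G+T)\ge\RS(\ell+T)=\ell$. We show, by induction on $b(F)$, that every
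follower $F$ of $G$ with $\RS(F+T)\ge\ell$ is left-$\ell$-protected.

Right's move in $T$ gives $\LSu(F)=\LS(F-\Num n)\ge\ell$. Each of his moves in
$F$ gives $\LS(F^{\rm R}+T)\ge\ell$. By the choice of $c$, Left is not stuck in
$F^{\rm R}+T$, and she has no move in $T$. So $\RS(F^{\rm RL}+T)\ge\ell$ for
some $F^{\rm RL}$, which is left-$\ell$-protected by induction.

\smallskip
($\Leftarrow$) We show, by induction on $b(G)+b(X)$, that
\[
\LS(G+X)\ge\ell+\LS(X)\quad\text{and}\quad\RS(G+X)\ge\ell+\RS(X)
\]
for all $G,X\in\GS$ with $G$ left-$\ell$-protected.

\textit{Left starts.} If she can move in $X$, then her best option $X^{\rm L}$
there gives
\[
\LS(G+X)\ge\RS(G+X^{\rm L})\ge\ell+\RS(X^{\rm L})=\ell+\LS(X).
\]
If not, then $x=\LS(X)$ is the least score in $X$. Let $Y\in\Np$ be $X$ with
its scores erased, and let $m=b(Y)$, so that $Y\ge-m$
(Lemma~\ref{lem:integers}(2)). Each play of $G+X$ scores at least $x$ more than
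the same play of $G+\Num Y$. With Theorem~\ref{thm:emb}, this gives
\begin{equation}\label{eq:wait}
\LS(G+X)\ge\LS(G+\Num Y)+x\ge\LS(G-\Num m)+x\ge\ell+x .
\end{equation}

\textit{Right starts.} His options satisfy
\begin{align*}
\LS(G+X^{\rm R})&\ge\ell+\LS(X^{\rm R})\ge\ell+\RS(X),\\
\LS(G^{\rm R}+X)&\ge\RS(G^{\rm RL}+X)\ge\ell+\RS(X),
\end{align*}
where $G^{\rm RL}$ is chosen left-$\ell$-protected. If he has no option, then
$\RS(G+X)=\RS(G)+\RS(X)$. Here $\RS(G)$ is the greatest score in $G$, so
$\RS(G)\ge\LSu(G)\ge\ell$.
\end{proof}

\begin{corollary}
Let $G\in\GS$ and $\ell\in\mathbb R$.
\begin{enumerate}
\item[(1)] With $T$ as above, $G\ge\ell$ if and only if $\RS(G+T)\ge\ell$.
\item[(2)] {\rm(\cite{LNS})} $G=0$ if and only if $G$ is both
left-$0$-protected and right-$0$-protected.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:comp} went from $G\ge\ell$ to $\RS(G+T)\ge\ell$,
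from there to protection, and back to $G\ge\ell$. This gives (1). Exchanging
the players and negating all scores preserves $\GS$ and reverses its order, so
$G\le0$ exactly when $G$ is right-$0$-protected. This gives (2).
\end{proof}

\section{Survey of other proofs}\label{sec:survey}

The table sets the four implications above beside their proofs in the arXiv
version of \cite{LNS}.

\begin{center}
\small
\begin{tabular}{|l|p{4.3cm}|p{3.2cm}|}
\hline
{\bf Implication}&{\bf In \cite{LNS}}&{\bf Here}\\
\hline
Order is preserved&Induction on $G$, $H$ and $X$, by cases on Left's reply in
$G-H$&Replace $X$ by $[X]$\\
\hline
Order is reflected&$G>H$ and $G\parallel H$ separately, using a
Zugzwang&Score the ends of $Y$ by $\pm1$\\
\hline
Protection is necessary&A base case and three cases; distinguishing games are
built recursively and merged&One game $T$, fixed in advance\\
\hline
Protection is sufficient&An induction and a strategy argument&The same
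induction and (\ref{eq:wait})\\
\hline
\end{tabular}
\end{center}

\subsection{Larsson, Nowakowski and Santos's proofs}

The proof of the embedding in \cite{LNS} starts from Conway's theorem that
$G\ge H$ exactly when Left wins $G-H$ moving second \cite{Conway}, and carries
her strategy over to Scoring play. Lemma~\ref{lem:target} translates the other
summand $X$ instead. Then $G$ and $H$ never have to be played against each
other, and neither differences nor Conway's theorem are needed. The idea of
fining the Normal-play loser is already in \cite{LNS}, where the Zugzwang
$\langle\,-1\mid1\,\rangle$ does it.

Our game $T$ belongs to the family
$\langle\,\emptyset^a\mid b-\Num n\,\rangle$ introduced in \cite{LNS}. What we
add is that one member serves for all followers at once, because the recursion
for $\RS(F+T)\ge\ell$ is the recursion that defines protection. The induction
in the second half of Theorem~\ref{thm:comp} is that of \cite{LNS}, with
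(\ref{eq:wait}) in place of its closing strategy argument. The inequality
$X\ge x-\Num m$ behind (\ref{eq:wait}) is part of the Projection Theorem of
Larsson, Neto, Nowakowski and Santos \cite{LNNS}.

\subsection{General comparison theorems}

A recursive test for $G\ge H$, for arbitrary guaranteed games, is given in
\cite{LNNS}. Absolute Combinatorial Game Theory \cite{Absolute} extends it to
many universes, as a Proviso together with a Maintenance condition, and
generalizes the embedding. Theorems~\ref{thm:emb} and~\ref{thm:comp} can be
deduced from these tests. The tests say more than we prove here, but they also
require more: their proofs go through the linked, or downlinked, games adapted
from Siegel's Mis\`ere theory \cite{Siegel}.

\subsection{Other passages to Normal-play}

Cutting scores at a threshold is a familiar device. Johnson \cite{Johnson} uses
it for well-tempered Scoring games, whose structure he also describes in terms
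of Normal-play. Our integers $\pm n$ act as finite versions of the terminating
positions $\infty$ and $\overline\infty$ of affine Normal-play \cite{Affine}.
Recording a Normal-play result as $\pm1$ is a convention of the absolute
theory; see \cite{Play}. That paper also attaches a Normal-play game to a pair
of Scoring games, but by means of the Proviso rather than a target. We have not
seen Lemma~\ref{lem:target} in the literature.

\section{Normal-play games}\label{sec:normal}

These are the two standard facts about integers that were used above.

\begin{lemma}\label{lem:integers}
Let $Y\in\Np$, and let $n\ge0$ be an integer.
\begin{enumerate}
\item[(1)] If $b(Y)<n$, then Left wins $Y+n$ and Right wins $Y+(-n)$, whoever
starts.
\item[(2)] If $b(Y)\le n$, then $Y\ge-n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $Y+n$, Left uses only her $n$ free moves, and Right can make at most
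$n-1$ moves. The other statement is symmetric.

(2) Suppose that Left has a winning strategy in $(-n)+Z$. All her moves are in
$Z$. She follows it in $Y+Z$, treating each of Right's at most $n$ moves in $Y$
as a move in $-n$. She is never stuck, so she wins.
\end{proof}

The coach, then, can be trusted. One side board is at least as good as another,
beside every guaranteed game, exactly when it is at least as good in
Normal-play.

\end{document}
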